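\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}_0}
\newcommand{\ub}{\bar u}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1.}\ }
\allowdisplaybreaks

\title[Stability through shock formation]{$L^2$ stability up to shift for hyperbolic balance laws without a gap condition and through shock formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

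\begin{abstract}
Krupa proved that a piecewise-Lipschitz solution of a system of balance laws with one extremal shock is $L^2$ stable up to a shift, among bounded entropy solutions with strong traces, provided the shock strength is bounded from below. For smooth strictly hyperbolic systems we remove both the lower bound and the Lipschitz bound. Shocks may be arbitrarily weak, and they may be born in a gradient blow-up with a compressive cusp $|x|^{1/p}$. The estimate remains linear in the initial $L^2$ distance, and no smallness is assumed. It holds for $p\le4$, which includes the generic value $p=3$, and it is false for every $p>4$, already for the isentropic Euler system. The shift has to depend on $x$. We also obtain the optimal rates without shift. At a generic blow-up the $L^2$ H\"older exponent is $5/7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the $n\times n$ system of balance laws
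\begin{equation}\label{system}
\partial_tu+\partial_xf(u)=g(u),\qquad u(\cdot,0)=u^0,\qquad x\in\R,\quad 0\le t<T\le\infty .
\end{equation}
The flux $f$ is smooth on an open convex set $\mathcal V\subset\R^n$, and $g$ is locally Lipschitz. The matrix $\nabla f$ has eigenvalues $\lambda_1<\dots<\lambda_n$, with dual bases $r_j$, $l_j$ of right and left eigenvectors. There is a smooth entropy pair $(\eta,q)$ with $\nabla q=\nabla\eta\nabla f$ and $\nabla^2\eta>0$. All solutions take values in a fixed compact convex set $K\subset\mathcal V$, of any size. A weak solution is \emph{entropic} if
\[
\partial_t\eta(u)+\partial_xq(u)\le\nabla\eta(u)g(u)
\]
in distributions, with initial value $\eta(u^0)$. The relative entropy and its flux are
\[
\eta(u|b)=\eta(u)-\eta(b)-\nabla\eta(b)(u-b),\qquad q(u;b)=q(u)-q(b)-\nabla\eta(b)(f(u)-f(b)).
\]

Dafermos \cite{Daf} and DiPerna \cite{DiP} used these quantities to show that Lipschitz solutions are $L^2$ stable among entropic solutions. A shock is stable in this sense only after a shift \cite{Leger,LV}, and for systems its two sides must carry different weights. This is the theory of $a$-contraction \cite{KV}. Krupa \cite[Theorem 1.2]{Krupa} extended it to solutions $\ub$ which are Lipschitz on both sides of one extremal shock. If the strength $\rho(t)$ of the shock satisfies the \emph{gap condition} $\inf_t\rho(t)>0$, he proved that, locally in space,
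\begin{equation}\label{rigid}
\int|u(x,t)-\ub(x+X(t),t)|^2\,dx\le Ce^{Ct}\int|u^0-\ub^0|^2\,dx .
\end{equation}

A shock which develops from smooth data violates both of his hypotheses. Its strength starts from zero, and $\partial_x\ub$ is unbounded where it is born. Near the blow-up time $t_*$, the norm $\|\partial_x\ub\|_{L^\infty}$ is generically of order $|t-t_*|^{-1}$, so the Gronwall argument fails on both sides of $t_*$. Giesselmann and Krupa \cite{GK} point out this limitation of the method. For small $BV$ solutions of $2\times2$ conservation laws, and for large $BV$ solutions of some special $2\times2$ systems, it can be bypassed by shifting a front tracking approximation \cite{CKV,CFK}. Together with the $L^1$ semigroup theory, this gives $L^2$ stability with H\"older exponent $1/2$ \cite{CFK}. Those results do not cover the full Euler system or source terms.

We prove a linear estimate which is uniform through shock formation, and we find exactly how strong the singularity may be. Orient $r_1$ and $r_n$ so that $\nabla\lambda_i\cdot r_i>0$.

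\begin{definition}\label{class}
Let $p\ge1$ and $L>0$. A weak solution $\ub$ belongs to $\mathcal P(p,L)$ if it is locally Lipschitz outside a family of Lipschitz curves $x=s(t)$, $0\le t<T$, whose mutual distances are at least $1/L$, and if the following holds.
\begin{itemize}
\item[(i)] On each curve the traces $\ub_\pm(t)$ and the speed $\dot s(t)$ form an $i$-shock, for some $i\in\{1,n\}$ depending on the curve. The strength $\rho(t)=|\ub_+(t)-\ub_-(t)|$ may vanish, in which case $\dot s=\lambda_i(\ub_\pm)$.
\item[(ii)] For a.e.\ $(x,t)$, with $s,\rho,i$ referring to the nearest curve, there is a number $\alpha$ such that
\begin{equation}\label{cusp}
|\partial_x\ub+\alpha\,r_i(\ub)|\le L,\qquad 0\le\alpha\le L\big(\rho(t)+|x-s(t)|^{1/p}\big)^{1-p}.
\end{equation}
\end{itemize}
\end{definition}

The case $p=1$ is that of piecewise-Lipschitz solutions, without a gap condition. The classes increase with $p$, up to a change of $L$. The value $p=3$ is the scaling of nondegenerate shock formation, where the cusp is $|x|^{1/3}$ and the new shock has strength of order $(t-t_*)^{1/2}$; see \cite{Lebaud,CD,DY,ACG}. Before $t_*$ one takes for $s$ the characteristic which leads to the blow-up point. We do not use these existence results in the proofs.

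Without a gap condition, a rigid translation cannot give a uniform estimate (Proposition \ref{sharp}). We therefore shift each point of the graph of $\ub$ separately. Fix $t$, and complete the graph of $\ub(\cdot,t)$ by inserting at each jump the arc of the shock curve which joins $\ub_-$ to $\ub_+$. Parameterize the completed graph by arc length, from left to right, as
\[
\theta\mapsto(\Gamma(\theta),\Sigma(\theta))\in\R\times\mathcal V .
\]
Let $\bar\Theta$ be the inverse of $\Gamma$, so that $\ub=\Sigma\circ\bar\Theta$. If $\Theta$ is nondecreasing, then $\Sigma\circ\Theta$ is the profile obtained by moving the point $\theta$ horizontally from $\Gamma(\theta)$ to $\Theta^{-1}(\theta)$. Set
\begin{equation}\label{cost}
\Phi(x,\theta)=\int_{\bar\Theta(x)}^{\theta}(\Gamma(\theta')-x)\,d\theta'\ \ge\ \tfrac12|\Gamma(\theta)-x|^2 .
\end{equation}
By Fubini's theorem, $\int_\R\Phi(x,\Theta(x))\,dx=\frac12\int|\Theta^{-1}-\Gamma|^2d\theta$. Thus $\Phi$ measures the squared $L^2$ norm of the shift along the graph. On the arc inserted at a jump of strength $\rho$, let $\Pi(\theta)=\rho^{p-1}d^2$, where $d$ is the distance from $\theta$ to the nearer end of the arc. Let $\Pi=0$ elsewhere. For an interval $I$, define
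\begin{equation}\label{dist}
\D_I(t)=\inf_{\Theta\text{ nondecreasing}}\int_I\Big(|u(x,t)-\Sigma(\Theta(x))|^2+\Phi(x,\Theta(x))+\Pi(\Theta(x))\Big)dx .
\end{equation}
The choice $\Theta=\bar\Theta$ shows that $\D_I\le\|u-\ub\|^2_{L^2(I)}$.

The hypotheses $(\mathcal H)$, $(\mathcal H)^*$ and the strong trace property are recalled in Section \ref{sec:hyp}. The hypotheses hold for the isentropic and the full Euler systems of a polytropic gas.

\begin{theorem}[Main theorem]\label{main}
Let $2\le p\le4$ and $\ub\in\mathcal P(p,L)$. Assume $(\mathcal H)$ if $\ub$ has a curve of the first family, and $(\mathcal H)^*$ if it has a curve of the $n$-th family. Let $u$ be an entropic weak solution with the strong trace property. Then for all $R>0$ and $t\in[0,T)$, with $I_t=(-R-1-rt,R+1+rt)$,
\begin{equation}\label{mainest}
\D_{(-R,R)}(t)\le Ce^{Ct}\,\D_{I_t}(0)\le Ce^{Ct}\int_{I_t}|u^0-\ub^0|^2\,dx .
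\end{equation}
The constants $C,r$ depend only on the system, $K$, $p$ and $L$. They do not depend on $R$, $T$ or the shock strengths.
\end{theorem}

\begin{corollary}\label{cor}
Assume the same with $1\le p\le4$. Let $\eps=\|u^0-\ub^0\|_{L^2(I_t)}\le1$, and let $\rho(t)$ be the supremum of the shock strengths at time $t$. With constants which may also depend on $R$ and on an upper bound for $t$,
\begin{align}
\|(u-\ub)(\cdot,t)\|_{L^1(-R,R)}&\le C\eps,\label{L1}\\
\|(u-\ub)(\cdot,t)\|_{L^2(-R,R)}&\le C\big(\rho(t)^{3/4}\eps^{1/2}+\eps^{\frac{p+2}{2p+1}}\big).\label{L2}
\end{align}
In particular, $u^0=\ub^0$ implies $u=\ub$. Suppose also that $p=1$, that there is only one curve, and that $|s(t)|<R$ and $\rho(t)>0$. Then for some number $X(t)$,
\begin{equation}\label{rigid2}
\int_{-R}^R|u(x,t)-\ub(x+X(t),t)|^2\,dx+X(t)^2\le\frac{C\eps^2}{\rho(t)} .
\end{equation}
\end{corollary}

\begin{proposition}[Sharpness]\label{sharp}
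\leavevmode
\begin{itemize}
\item[(a)] For the isentropic Euler system and every $p>4$, there are $L$ and $\ub\in\mathcal P(p,L)$ for which no constant $C$ gives $\D_{(-1,1)}(t)\le C\|u^0-\ub^0\|_{L^2(\R)}^2$ for $t<1$. This is so even for piecewise-smooth $u$, and even if $\Phi$ and $\Pi$ are deleted from \eqref{dist}.
\item[(b)] For the same system and $1<p\le4$, the exponent $\frac{p+2}{2p+1}$ in \eqref{L2} is optimal.
\item[(c)] For the Burgers equation, the orders $\rho^{3/4}\eps^{1/2}$ in \eqref{L2} and $\eps^2/\rho$ in \eqref{rigid2} are attained as $\rho\to0$. Hence \eqref{rigid} does not hold uniformly in the gap.
\end{itemize}
\end{proposition}

\begin{remark}
\leavevmode
\begin{itemize}
\item Estimate \eqref{rigid2} recovers \eqref{rigid} at each time, and it needs a gap at that time only. We bound the shift itself. The bound on $\dot X$ proved in \cite{Krupa} under the gap condition is not part of our statement.
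\item Unlike \cite{Krupa}, we assume that $f$ and $\eta$ are smooth and that the intermediate eigenvalues are simple. This is used only where a shock is weak. We do not treat collisions of shocks of $\ub$. The solution $u$ may contain any waves.
\item For an example in which the strong trace property decides uniqueness, see \cite{Krupa26}.
\end{itemize}
\end{remark}

Near a weak shock we write $\ub(x,t)=U^{\bar\xi(x,t)}(x,t)$. Here the $U^\xi$ are approximate solutions with a \emph{uniform} Lipschitz bound, and the whole singularity is carried by the increasing label $\bar\xi$. The $U^\xi$ play the role of the centered waves in the Lax--Oleinik formula. We replace $\bar\xi$ by a step function whose jumps move with artificial speeds. The use of many shifted fronts with a composite weight comes from \cite{CKV,CFK}, and small-shock dissipation estimates of the type we need were first proved in \cite{GKV,CFK}. Our estimate for $\Phi$ is a version for systems of the Wasserstein contraction for monotone solutions of scalar laws \cite{BBL}. Our fronts violate the Rankine--Hugoniot condition at third order. The dissipation of $\Phi$ and $\Pi$ pays for this defect when $p\le4$. To reach $p=4$, we concentrate the variation of the weight at a scale which depends on the size of the perturbation.

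Section \ref{sec:hyp} states the hypotheses. Section \ref{sec:lem} contains technical lemmas, including the construction of $U^\xi$. Section \ref{sec:shift} constructs the shifts, and Section \ref{sec:proof} proves Theorem \ref{main}. Corollary \ref{cor} and Proposition \ref{sharp} are proved in the Appendix.

\section{Hypotheses on the system}\label{sec:hyp}

We use the hypotheses $(\mathcal H)$ of \cite{Krupa}, which go back to \cite{LV,KV}. We impose them at all base states.
\begin{itemize}
\item $(\mathcal H1)$: From each $u\in\mathcal V$ there issues a curve $S_u(\tau)$, $0\le\tau<\tau_u$, parameterized by arc length, with $S_u(0)=u$ and $f(S_u(\tau))-f(u)=\sigma_u(\tau)(S_u(\tau)-u)$. The maps $S,\sigma$ are $C^1$ in $(\tau,u)$ on their domain, which is relatively open in $[0,\infty)\times\mathcal V$. Moreover:
\begin{itemize}
\item[(a)] $\sigma_u'<0$ and $\sigma_u(0)=\lambda_1(u)$;
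\item[(b)] $\frac{d}{d\tau}\eta(u|S_u(\tau))>0$ for $\tau>0$;
\item[(c)] if $u$ and $S_u(\tau)$ stay in a compact subset of $\mathcal V$, then $(\tau,u)$ stays in a compact subset of the domain.
\end{itemize}
\item $(\mathcal H2)$: Every entropic Rankine--Hugoniot discontinuity $(u_-,u_+,\sigma)$ with $u_-\ne u_+$ satisfies $\sigma>\lambda_1(u_+)$.
\item $(\mathcal H3)$: If such a discontinuity satisfies $\sigma\le\lambda_1(u_-)$, then it is a \emph{1-shock}. This means that $u_+=S_{u_-}(\tau)$ and $\sigma=\sigma_{u_-}(\tau)$ for some $\tau\ge0$.
\end{itemize}
The hypotheses $(\mathcal H)^*$ are $(\mathcal H)$ for the flux $-f$. The reflection $x\mapsto-x$ exchanges 1-shocks and $n$-shocks and preserves \eqref{cusp}. So in local arguments we consider only the first family.

By (a), this family is genuinely nonlinear. For small $\tau$, $S_u$ is Lax's smooth shock curve. It extends to negative parameters and has second-order contact with the integral curve of $r_1$ \cite[Section 8.2]{DafBook}. From now on we parameterize the shock curves by speed:
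\[
\sigma_u(\tau)=\lambda_1(u)-\tau/2 .
\]

\begin{definition}[\cite{LV}]
The function $u$ has the \emph{strong trace property} if for every Lipschitz curve $h$ there are functions $u_\pm(t)$ such that, for all $t_0<T$,
\[
\lim_{\delta\to0}\int_0^{t_0}\operatorname*{ess\,sup}_{0<y<\delta}|u(h(t)\pm y,t)-u_\pm(t)|\,dt=0 .
\]
\end{definition}

In that case $(u_-,u_+,\dot h)$ satisfies the Rankine--Hugoniot and entropy jump conditions for a.e.\ $t$ \cite[Lemma 6]{LV}. We use the representative of $u$ which is weak-$*$ continuous in time. Call $t_0$ a \emph{good time} if $u$ is entropic on $[t_0,T)$ with initial value $u(\cdot,t_0)$. The time $0$ is good, and so is every Lebesgue point of $t\mapsto u(\cdot,t)\in L^1_{\rm loc}$.

\begin{remark}
In \cite{Krupa} the source is a translation invariant operator $G$ which satisfies $\|G(v)-G(v')\|_{L^2(I)}\le C_G\|v-v'\|_{L^2(I)}$ on every interval $I$. This is no more general than \eqref{system}. Lebesgue differentiation gives $|G(v)-G(v')|\le C_G|v-v'|$ a.e. By translation invariance, $G(v)$ equals a constant $g(b)$ wherever $v$ equals the constant $b$. Comparison with a countable dense set of constants then gives $G(v)=g(v)$, with $g$ Lipschitz.
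\end{remark}

\section{Technical lemmas}\label{sec:lem}

Fix a compact convex neighborhood $K'\subset\mathcal V$ of $K$. On $K'$ we have $\eta(u|b)\simeq|u-b|^2$ and $|q(u;b)|\le C\eta(u|b)$. We write
\[
\F_\lambda(u;b)=q(u;b)-\lambda\,\eta(u|b).
\]

\begin{lemma}[Local entropy balance]\label{balance}
Let $h_1<h_2$ be Lipschitz curves on $[0,t)$. Let $U$ be Lipschitz between them, with values in $K'$, and set $\mathcal R=\partial_tU+\partial_xf(U)-g(U)$. Then
\begin{multline*}
\Big[\int_{h_1}^{h_2}\eta(u|U)\,dx\Big]_0^t\le\int_0^t\Big(\F_{\dot h_1}(u;U)|_{h_1+}-\F_{\dot h_2}(u;U)|_{h_2-}\Big)dt'\\
+C\int_0^t\!\!\int_{h_1}^{h_2}\big(|u-U|^2+|\mathcal R||u-U|\big)\,dx\,dt',
\end{multline*}
where $C$ depends on $U$ only through $\|\partial_xU\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Subtract from the entropy inequality the equation for $u-U$ tested against $\nabla\eta(U)$, as in \cite{Daf,DiP}. This gives
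\begin{align*}
\partial_t\eta(u|U)+\partial_xq(u;U)\le{}&-\partial_x\nabla\eta(U)\,\big(f(u)-f(U)-\nabla f(U)(u-U)\big)\\
&+(\nabla\eta(u)-\nabla\eta(U))g(u)-(g(U)+\mathcal R)^T\nabla^2\eta(U)(u-U).
\end{align*}
The right side is at most $C|u-U|^2+C|\mathcal R||u-U|$. Test against piecewise linear cutoffs of the region. The strong traces give the lateral terms, and weak lower semicontinuity gives the term at time $t$.
\end{proof}

\begin{lemma}\label{Dlemma}
Fix a time, and let $p\ge2$.
\begin{itemize}
\item[(a)] If $I$ is at distance at least $d_0$ from the curves, then $\|u-\ub\|_{L^2(I)}^2\le C(d_0)\D_I$.
\item[(b)] Let $x_0$ be an endpoint of $I$ at distance at least $d_0$ from the curves. In \eqref{dist} we may restrict $\Theta$ to lie on the same side of $\bar\Theta(x_0)$ as $\bar\Theta|_I$, at the price of a factor $C(d_0)$. Hence, if such points cut an interval $I$ into pieces $I_k$, then
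\[
\textstyle\sum_k\D_{I_k}\le\D_I\le C(d_0)\sum_k\D_{I_k}.
\]
\item[(c)] Let $I$ be bounded and contain a jump point $s$ of strength $\rho$. Suppose $\ub$ is $\Lambda$-Lipschitz on each side of $s$, up to distance $2|I|$. Set
\[
\mathcal T_I(X)=\int_I|u-\ub(\cdot+X)|^2dx+X^2 .
\]
Then $c\,\D_I\le\min_{|X|\le|I|}\mathcal T_I(X)\le C\rho^{1-p}\D_I$, with $c,C$ depending on $\Lambda$ and $|I|$.
\end{itemize}
\end{lemma}

\begin{proof}
Near a point $x_0$ at distance at least $d_0$ from the curves, $\ub$ is Lipschitz. Since $\Sigma$ is bounded,
\[
|\Sigma(\theta)-\ub(x_0)|\le C(d_0)|\Gamma(\theta)-x_0|\qquad\text{for all }\theta .
\]
With \eqref{cost}, this gives (a).

For (b), truncate $\Theta$ at $\bar\Theta(x_0)$. Where $\Theta$ is changed, $\Phi$ and $\Pi$ do not increase, and $\Sigma\circ\Theta$ changes by at most $C|\Gamma(\Theta(x))-x_0|\le C|\Gamma(\Theta(x))-x|$. Truncated maps on adjacent intervals glue to a nondecreasing map.

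For the first bound in (c), take $\Theta=\bar\Theta(\cdot+X)$ and use $\Phi(x,\Theta(x))\le|X||\Theta(x)-\bar\Theta(x)|$. For the second, let $\Theta$ be given. Let $h\in\bar I$ be a point where $\Theta$ crosses the midpoint of the inserted arc, and set $X=s-h$. Between $h$ and $s$ we have $\Phi(x,\Theta(x))\ge\rho|x-s|/2$. So $\rho X^2\le4\int_I\Phi$. The points $\Theta(x)$ and $\bar\Theta(x+X)$ lie on the same side of the midpoint, and therefore
\[
|\Sigma(\Theta(x))-\ub(x+X)|^2\le C\big(\rho^{1-p}\Pi(\Theta(x))+|\Gamma(\Theta(x))-x|^2+X^2\big).
\]
Integrate over $I$.
\end{proof}

\subsection{Labels near a weak shock}\label{sec:weak}

For the rest of this section we assume
\begin{equation}\label{small}
2\le p\le4,\qquad L\le\omega^2,\qquad \|g\|_{W^{1,\infty}(K')}\le\omega^2,
\end{equation}
with $\omega$ small. This will be arranged by scaling. We consider a curve of the first family with $s(0)=0$ and $\rho(0)\le\omega$. We work in the trapezoid
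\[
b_-(t)\le x\le b_+(t),\quad 0\le t\le t_1,\qquad b_\pm(t)=\pm(2\omega-r_0t),\quad r_0t_1\le\omega/4,
\]
where $r_0$ is a large constant. The constants $c,C,r_0$ do not depend on $\omega$.

Let $u_*=\ub_-(0)$. Integrating \eqref{cusp} and using the equation, we see that on each side of $s$ the function $\ub$ oscillates by at most $CL$ in $[-1,1]\times[0,t_1]$. So $\rho\le2\omega$ and $|\ub-u_*|\le3\omega$ there.

Near $u_*$ we use coordinates $(z,y)$, where $z=l_1(u_*)(u-u_*)$ and $y\in\R^{n-1}$ is a full set of 1-Riemann invariants. Normalize $r_1=\partial_z$. Then
\[
l_1=dz+\beta_1dy,\qquad l_j=\beta_jdy\quad(j\ge2),\qquad\partial_z\lambda_1\ge c,
\]
with smooth row vectors $\beta_j$. Across a 1-shock with left state $u_-$ in which $z$ drops by $\zeta$, the jump of $y$ is $\zeta^3k(u_-,\zeta)$, with $k$ smooth.

By \eqref{cusp} and the equation, $y(\ub)$ is $CL$-Lipschitz on each side of $s$. Hence its jump $[y](t)$ and the function $\hat y=y(\ub)-[y]\mathbf 1_{x>s}$ are $CL$-Lipschitz. On a.e.\ curve $x=s(t)\pm\delta$, the derivative of $\ub$ is $-\alpha(\dot s-\lambda_1)r_1+O(L)$. Let $\delta\to0$. We find that $\ub_\pm$ are continuous, that they are locally Lipschitz where $\rho>0$, and that there
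\begin{equation}\label{traces}
|\dot{\ub}_\pm|\le CL\rho^{2-p}.
\end{equation}

The function $\bar\vartheta=x-z(\ub)$ satisfies $\partial_x\bar\vartheta\simeq1+\alpha$ and $|\partial_t\bar\vartheta|\le C\partial_x\bar\vartheta$. At $s$ it jumps up from $\vartheta_-$ to $\vartheta_+=\vartheta_-+\bar\zeta$, with $\bar\zeta\simeq\rho$. So its inverse $x=\gamma(\vartheta,t)$, which equals $s(t)$ on $[\vartheta_-,\vartheta_+]$, is $C$-Lipschitz. Fix a smooth $\chi$ which equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Define a state $W(\vartheta,t)$ by
\[
z(W)=\gamma-\vartheta,\qquad y(W)=\hat y(\gamma,t)+J,\qquad J=[y]\,\chi\Big(\frac{\vartheta-\vartheta_-}{\bar\zeta}\Big),
\]
with $J=0$ if $\rho=0$. Outside $[\vartheta_-,\vartheta_+]$ we have $W=\ub(\gamma,t)$. Put
\[
H=\partial_\vartheta J=\bar\zeta^2k(\ub_-,\bar\zeta)\chi'=O(\rho^2).
\]
By \eqref{traces} and $p\le4$, we have $|\partial_tJ|\le CL+C\rho^2(1+L\rho^{2-p})\le C\omega^2$. Thus $W$ is $C$-Lipschitz and $y(W)$ is $C\omega^2$-Lipschitz.

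For each \emph{label} $\xi\in[\bar\vartheta(-2\omega,0),\bar\vartheta(2\omega,0)]$ we solve
\begin{equation}\label{ode}
\vartheta(\xi,t)=\xi+\int_0^t\beta_1(W)\,d\big(y(W)\big)+\int_0^t(\lambda_1-l_1g)(W)\,dt',
\end{equation}
where $W$ is evaluated along the unknown curve. The right side preserves the class of $C_0$-Lipschitz curves, for a suitable $C_0$. Along two such curves, integration by parts gives
\[
\Big|\int\beta_1dy-\int\tilde\beta_1d\tilde y\Big|\le\|\beta_1-\tilde\beta_1\|_\infty\operatorname{Var}y+\|y-\tilde y\|_\infty\big(2\|\tilde\beta_1\|_\infty+\operatorname{Var}\tilde\beta_1\big).
\]
So the right side of \eqref{ode} is a contraction in the uniform norm, with constant $C\omega$. There is a unique solution, and $\partial_\xi\vartheta=1+O(\omega)$.

From now on $\gamma,W,J,H$ are regarded as functions of $(\xi,t)$, and the subscripts $\xi,t$ on $\vartheta,\gamma,W,J$ denote derivatives in these variables. With $b_j=l_j(W)(W_t-g(W))$, equation \eqref{ode} says that
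\begin{equation}\label{b1}
b_1=\gamma_t-\lambda_1(W).
\end{equation}
The labels with $\gamma=s(t)$ form an interval $[\xi_-(t),\xi_+(t)]$. We call them \emph{hidden}, and we call the others \emph{visible}. Let $\varrho=\xi_+-\xi_-\simeq\rho$. Let $d(\xi,t)$ be the distance from $\xi$ to the visible labels, and let $\bar\xi(\cdot,t)$ be the inverse of $\gamma(\cdot,t)$.

\begin{lemma}\label{labels}
The hidden interval contains $0$ and does not shrink in time. The function $\varrho$ is absolutely continuous, and where $\varrho>0$,
\begin{equation}\label{growth}
\dot\varrho\le C\omega\varrho^{2-p},\qquad|\dot{\ub}_\pm|\le C(1+\dot\varrho).
\end{equation}
For visible labels,
\begin{equation}\label{spread}
\gamma_t=\lambda_1(W),\qquad\gamma_\xi\ge c\,\omega^{-2}(\varrho+|\xi|)^3,\qquad\gamma_\xi\ge c\ \text{ if }|\gamma-s|\ge\omega/4 .
\end{equation}
For a.e.\ label, visible or hidden,
\begin{equation}\label{riccati}
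\partial_\xi\lambda_1(W)\le-c+C\gamma_\xi .
\end{equation}
\end{lemma}

\begin{proof}
On the visible set, $(\xi,t)\mapsto(\gamma,t)$ is locally bi-Lipschitz. There the equation for $\ub$ gives, for all $j$,
\begin{equation}\label{visible}
b_j=(\gamma_t-\lambda_j)\,l_j\partial_x\ub,\qquad l_jW_\xi=\gamma_\xi\,l_j\partial_x\ub .
\end{equation}
Since $l_1\partial_x\ub\le CL<1$, comparison with \eqref{b1} shows that $\gamma_t=\lambda_1(W)$. We have $\lambda_1(\ub_+)\le\dot s\le\lambda_1(\ub_-)$ and $\partial_x\lambda_1(\ub)\le CL$. Hence $\partial_t|\gamma-s|\le C|\gamma-s|$, and a hidden label stays hidden. Also $\xi_-(0)=0$.

Both $\vartheta_t$ and $\dot s$ equal $\lambda_1(u_*)+O(\omega)$. Take difference quotients in $\vartheta(\xi_\pm(t),t)=s-z(\ub_\pm)$. We obtain $|\dot\xi_\pm|\le C(\omega+|\dot{\ub}_\pm|)$ and $|\dot{\ub}_\pm|\le C(\omega+|\dot\xi_\pm|)$. With \eqref{traces}, this gives \eqref{growth}. The function $\varrho$ is continuous, nondecreasing, and locally Lipschitz where it is positive. So it is absolutely continuous.

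For a visible label, $\gamma_\xi\simeq(1+\alpha)^{-1}$. Since $0$ is hidden, integration of \eqref{cusp} gives $\varrho+|\xi|\le C(\rho+|\gamma-s|^{1/p})$. Now \eqref{cusp}, \eqref{small} and $\varrho+|\xi|\le C\omega$ give \eqref{spread}. Finally, $\partial_\xi\lambda_1(W)=\partial_z\lambda_1\,(\gamma_\xi-\vartheta_\xi)+O(\omega^2)$.
\end{proof}

\subsection{A family of Lipschitz approximate solutions}

If $\varphi,\psi$ are Lipschitz in $(\xi,t)$, then so is $\int_0^t\varphi\,\psi_t\,dt'$. For every $t$ and a.e.\ $\xi$,
\begin{equation}\label{stokes}
\partial_\xi\int_0^t\varphi\,\psi_t\,dt'=[\varphi\,\psi_\xi]_0^t+\int_0^t(\varphi_\xi\psi_t-\varphi_t\psi_\xi)\,dt' .
\end{equation}
This follows by mollification. Applied to \eqref{ode}, it shows that
\[
\mathfrak n:=\vartheta_\xi-\beta_1\partial_\xi y(W)=\gamma_\xi-l_1W_\xi=1+O(\omega)
\]
has a representative which is $C$-Lipschitz in $t$. Define a tangent vector at $W$ by
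\[
Z=\frac{\mathfrak n}{1-\beta_1H}\,(-\partial_z+H\cdot\partial_y).
\]
For visible labels $Z=-\mathfrak n\,r_1$. For hidden labels $\gamma_\xi=0$ and $Z=W_\xi$. Using \eqref{visible}, we get in both cases, almost everywhere,
\begin{equation}\label{Zrel}
\nabla y\,Z=J_\xi,\qquad l_1Z=l_1W_\xi-\gamma_\xi,\qquad l_jZ=l_jW_\xi+\frac{b_j\gamma_\xi}{\lambda_j-\gamma_t}\quad(j\ge2).
\end{equation}

Let $M(t)$ be $1$ plus the Hardy--Littlewood maximal function of $\varrho\dot\varrho\,\mathbf 1_{[0,t_1]}$. By \eqref{growth}, $(\varrho\dot\varrho)^2\le C\dot\varrho$. Hence
\begin{equation}\label{M}
\int_0^{t_1}M^2dt\le C .
\end{equation}
Set $M^\xi(t)=M(t)$ if $\xi$ is hidden at time $t_1$, and $M^\xi(t)=1$ otherwise.

\begin{lemma}\label{sheets}
There are functions $U^\xi(x,t)$, defined for $|x|\le3\omega$ and $C$-Lipschitz in $(\xi,x,t)$, such that $U^\xi(\gamma,t)=W$ and
\begin{gather}
|\partial_tU^\xi+\partial_xf(U^\xi)-g(U^\xi)|\le C|x-\gamma|,\label{residual}\\
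|\partial_\xi U^\xi-Z|\le C\min\{M^\xi|x-\gamma|,\ \omega\}.\label{dxi}
\end{gather}
For a.e.\ $t$, estimate \eqref{dxi} holds for every $x$ and a.e.\ $\xi$.
\end{lemma}

\begin{proof}
Fix $j\ge2$, and note that $\lambda_j(W)-\gamma_t\ge c$. From $(x,t)$, follow the curve of speed $\lambda_j(W(\xi,\cdot))$ towards $\gamma(\xi,\cdot)$, forward or backward in time as needed. Stop on reaching $\gamma(\xi,\cdot)$, or time $0$, or time $t_1$. The end point $(x^*,t^*)$ is Lipschitz in $(\xi,x,t)$, and
\[
|t^*-t|+|x^*-\gamma(\xi,t^*)|\le C|x-\gamma(\xi,t)| .
\]
Define
\begin{gather*}
\phi_j=\int_t^{t^*}b_j\,dt'+\beta_j(W(\xi,t^*))\big(\hat y(x^*,t^*)-\hat y(\gamma(\xi,t^*),t^*)\big),\\
U^\xi=W+(x-\gamma)\,r_1(W)+\sum_{j\ge2}\phi_j\,r_j(W).
\end{gather*}
By \eqref{stokes}, $\phi_j$ is Lipschitz. It vanishes at $x=\gamma$ and satisfies $(\partial_t+\lambda_j(W)\partial_x)\phi_j=-b_j$. With \eqref{b1}, this gives
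\[
\partial_tU^\xi+\nabla f(W)\partial_xU^\xi=W_t-\sum_{j\ge1}b_jr_j+O(|x-\gamma|)=g(W)+O(|x-\gamma|).
\]
This proves \eqref{residual}.

We claim that, almost everywhere,
\begin{equation}\label{phixi}
(l_jW_\xi)(\xi,t)+\partial_\xi\phi_j=(l_jZ)(\xi,t^*)+O(|x-\gamma|).
\end{equation}
Suppose first that $0<t^*<t_1$. Then the second term of $\phi_j$ vanishes, and differentiation of $x+\int_t^{t^*}\lambda_j(W)\,dt'=\gamma(\xi,t^*)$ gives
\[
\partial_\xi t^*=\frac{\gamma_\xi}{\lambda_j-\gamma_t}(\xi,t^*)+O(|x-\gamma|).
\]
So \eqref{phixi} follows from \eqref{stokes} and \eqref{Zrel}. Null sets cause no difficulty, because $(\xi,x)\mapsto(\xi,t^*)$ is locally bi-Lipschitz here.

Suppose next that the curve reaches $t^*\in\{0,t_1\}$ without meeting $\gamma$. Then $\partial_\xi x^*=O(|x-\gamma|)$. By \eqref{stokes}, the left side of \eqref{phixi} equals
\[
\beta_j\,\partial_\xi\big(y(W)-\hat y(\gamma,t^*)\big)+O(|x-\gamma|)=\beta_jJ_\xi+O(|x-\gamma|),
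\]
evaluated at time $t^*$. This is again \eqref{phixi}.

By \eqref{Zrel} and \eqref{phixi}, with $t^*=t^*_j$,
\[
\partial_\xi U^\xi-Z=\sum_{j\ge2}\big((l_jZ)(\xi,t_j^*)-(l_jZ)(\xi,t)\big)r_j+O(|x-\gamma|).
\]
The function $l_jZ=\mathfrak n\beta_jH/(1-\beta_1H)$ is $O(\omega^2)$, and it vanishes while $\xi$ is visible. By \eqref{growth}, its time derivative is bounded by $C\varrho(1+\dot\varrho)$. This gives \eqref{dxi} almost everywhere. After integration over a $\xi$-interval both sides are continuous in $x$, which gives the last assertion.
\end{proof}

Let $\ell(t)=l_1(W(0,t))$. This covector is Lipschitz in $t$, and $\ell\,\partial_\xi U^\xi=-1+O(\omega)$. Define
\[
\Phi^\xi(x,t)=\int_{\gamma(\xi,t)}^x\ell\,(U^\xi-\ub)\,dx',\qquad\Psi^\xi(x,t)=\int_{\gamma(\xi,t)}^x\ell\,(f(U^\xi)-f(\ub))\,dx' .
\]
Define also a measure and a speed on the labels by
\[
d\mu=-\ell Z\,d\xi\simeq d\xi,\qquad\lambda_*=\frac{\ell\,\nabla f(W)Z}{\ell Z}.
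\]
The difference $\lambda_*-\lambda_1(W)$ is a smooth function of $(W,H,\ell)$ which vanishes for $H=0$. Since $|\partial_\xi H|\le C\omega$, estimate \eqref{riccati} gives
\begin{equation}\label{convex}
\partial_\xi\lambda_*\le-c+C_1\gamma_\xi .
\end{equation}

\begin{lemma}\label{potential}
In the trapezoid,
\begin{gather}
\Phi^\xi\simeq\int_{\bar\xi(x,t)}^\xi(\gamma(\xi',t)-x)\,d\xi'\ge c|x-\gamma|^2+c\,d\,|x-s|,\qquad|\Psi^\xi|\le C\Phi^\xi,\label{Phi1}\\
\partial_t\Phi^\xi+\partial_x\Psi^\xi\le C\Phi^\xi-c\,\varrho\,d .\label{Phi2}
\end{gather}
There is an increasing change of parameter $\xi\mapsto\theta$, uniformly bi-Lipschitz, such that
\begin{equation}\label{equiv}
|u-\Sigma(\theta)|^2+\Phi(x,\theta)+\Pi(\theta)\simeq\eta(u|U^\xi)+\Phi^\xi+\varrho^{p-1}d^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\ub=U^{\bar\xi}$, we have $\ell(U^\xi-\ub)=(1+O(\omega))(\bar\xi-\xi)$ and $|U^\xi-\ub|+|x-\gamma|\le C|\bar\xi-\xi|$. This and Fubini's theorem give \eqref{Phi1}.

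Next use the balance law for $\ub$ and \eqref{residual}. The terms which contain $\dot\ell$, $g$ or the residual are $O(\Phi^\xi)$. The remaining contribution to the left side of \eqref{Phi2} comes from the lower limit of integration. It vanishes for visible $\xi$. For hidden $\xi$ it equals
\[
\ell\big(f(W)-f(\ub_-)-\dot s\,(W-\ub_-)\big)=\int_{\xi_-}^\xi(\dot s-\lambda_*)\,d\mu .
\]
This is zero at $\xi=\xi_+$ by the Rankine--Hugoniot condition, and $\partial_\xi\lambda_*\le-c$ on the hidden interval. So it is at most $-c(\xi-\xi_-)(\xi_+-\xi)$, which proves \eqref{Phi2}.

Finally, assign to $\xi$ the point $\theta$ of the completed graph at which $x-z=\vartheta(\xi,t)$. This map is bi-Lipschitz, and $\Gamma(\theta)=\gamma$. Hence $\Phi(x,\theta)\simeq\Phi^\xi$ and $\Pi\simeq\varrho^{p-1}d^2$. The shock arc and the hidden part of $W$ have the same end points, and on both $|dy/dz|\le C\varrho^2$. Therefore
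\[
|\Sigma(\theta)-U^\xi|^2\le C\varrho^4d^2+C|x-\gamma|^2,
\]
and \eqref{equiv} follows.
\end{proof}

\section{Construction of the shift}\label{sec:shift}

As in \cite{Krupa}, each shift follows the characteristic speed of $u$, with a correction to the left. Let $V(u)\le\lambda_1(u)$ be a velocity. Call a triple $(u_-,u_+,\dot h)$, with $u_\pm\in K$, \emph{$V$-admissible} if one of the following holds:
\begin{itemize}
\item $u_+=u_-$ and $\dot h=V(u_-)$; in this case we put $\tau=0$;
\item $u_+=S_{u_-}(\tau)$ and $\dot h=\sigma_{u_-}(\tau)\le V(u_-)$, for some $\tau>0$.
\end{itemize}

\begin{lemma}[Existence of the shift]\label{filippov}
Let $V(u;x,t)\le\lambda_1(u)$ be bounded and continuous. From every point there issues a Lipschitz curve $h$ such that $(u_-,u_+,\dot h)$ is $V(\cdot\,;h(t),t)$-admissible for a.e.\ $t$.
\end{lemma}

\begin{proof}
Apply Filippov's existence theorem \cite{Fil} to the bounded measurable field $V(u(x,t);x,t)$. It gives a Lipschitz curve whose speed lies between the essential lower and upper limits of the field as $x\to h(t)$. By the strong trace property, $\dot h$ lies between $V(u_-)$ and $V(u_+)$ for a.e.\ $t$. If $u_-\ne u_+$, then $(\mathcal H2)$ gives $\dot h>\lambda_1(u_+)\ge V(u_+)$. Hence $\dot h\le V(u_-)\le\lambda_1(u_-)$, and $(\mathcal H3)$ applies.
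\end{proof}

We use two identities. The second is Lax's dissipation formula \cite{KV}; it follows by differentiating in $\tau$.
\begin{gather}
\nabla_b\F_\lambda(u;b)=-\nabla^2\eta(b)\big(f(u)-f(b)-\lambda(u-b)\big),\label{base}\\
\F_{\sigma_u(\tau)}(S_u(\tau);b)=\F_{\sigma_u(\tau)}(u;b)-\frac12\int_0^\tau\eta(u|S_u(\tau'))\,d\tau'.\label{lax}
\end{gather}
In the next two propositions, $\sigma=\sigma_{u_L}(\tau_0)$, $v=u_--u_L$ and $e=\tau-\tau_0$. The first proposition is essentially \cite[Proposition 4.1]{Krupa}. We include a short proof.

\begin{proposition}[Strong fronts]\label{strong}
For each $\rho_0>0$ there are $a,c>0$ and a bounded continuous velocity $V(u;u_L)\le\lambda_1(u)$ with the following property. Let $u_L$ and $u_R=S_{u_L}(\tau_0)$ lie in $K$, with $|u_R-u_L|\ge\rho_0$. Then every $V$-admissible triple satisfies
\[
a\,\F_{\dot h}(u_+;u_R)-\F_{\dot h}(u_-;u_L)\le-c\,|\dot h-\sigma|^2 .
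\]
\end{proposition}

\begin{proof}
Denote the left side by $D$. Take $V=\lambda_1(u)-C_*(|u-u_L|-a^{2/5})_+$, with $a$ small and then $C_*$ large.

Suppose $|v|\le2a^{2/5}$ and $\dot h=\sigma_{u_-}(\tau)$, with $\tau\ge0$. Two applications of \eqref{lax}, together with $(\mathcal H1)$, give
\[
\F_{\dot h}(u_+;S_{u_-}(\tau_0))=-\frac12\int_{\tau_0}^\tau\big(\eta(u_-|S_{u_-}(\tau'))-\eta(u_-|S_{u_-}(\tau_0))\big)d\tau'\le-ce^2 .
\]
By \eqref{base}, replacing $S_{u_-}(\tau_0)$ by $u_R$ costs at most $C|v|(|v|+|e|)$. Taylor expansion gives $\F_{\dot h}(u_-;u_L)\ge c\tau|v|^2-C|v|^3$. Thus
\[
D\le-cae^2+Ca|v|^2-c\tau|v|^2+C|v|^3 .
\]
If $\tau\ge\tau_0/2$, the third term absorbs the positive terms. Otherwise the first term does, since they are $O(a^{6/5})$. So $D\le-c(a)(|v|^2+e^2)$.

If $|v|\ge a^{2/5}$, then $\eta(u_-|u_L)-a\eta(u_-|u_R)\ge a$. So in the case $u_+=u_-$, lowering $\dot h$ from $\lambda_1$ to $V$ only decreases $D$. If $|v|\ge2a^{2/5}$, the same bound and \eqref{lax} give $D\le C-C_*a^{7/5}\le-1$. In all cases $|\dot h-\sigma|\le C(|v|+|e|)$, and the result follows.
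\end{proof}

For weak fronts we need an estimate in the spirit of \cite{GKV,CFK}. It must be uniform over a large range of weights, and it must tolerate a defect in the Rankine--Hugoniot condition.

\begin{proposition}[Weak fronts]\label{weak}
There are $\eps_0,c,C>0$ with the following property. Let $u_L\in K'$ and
\[
0<\tau_0\le\eps_0w,\qquad w\le\eps_0,\qquad\delta:=|u_R-S_{u_L}(\tau_0)|\le\eps_0\tau_0 .
\]
There is a velocity $V(u;u_L,\tau_0,w)\le\lambda_1(u)$, continuous in all variables and bounded by $C$, such that every $V$-admissible triple satisfies
\begin{equation}\label{weakdiss}
\F_{\dot h}(u_+;u_R)-(1+w)\F_{\dot h}(u_-;u_L)\le-c\,\tau_0|\dot h-\sigma|^2+C\frac{\delta^2}{w}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof, normalize $r_1$ by $\nabla\lambda_1\cdot r_1=1$, so that $S_u(\tau)=u-\tau r_1(u)+O(\tau^2)$. Multiply $\eta$ by a constant so that $r_1=r_1(u_L)$ has length one in the norm $\|v\|^2=v^T\nabla^2\eta(u_L)v$. Decompose $v=\zeta r_1+v_\perp$ orthogonally for this norm. Write $\lambda_L=\lambda_1(u_L)$ and $u_R^0=S_{u_L}(\tau_0)$. Take
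\[
V(u)=\lambda_1(u)-C_*\Big(\|u-u_L\|-\frac{9\tau_0}{4w}\Big)_+ ,
\]
with $C_*$ chosen in Step 2. Then $|\dot h-\sigma|\le C(|v|+|e|)$. Let $D$ be the left side of \eqref{weakdiss} with $u_R^0$ in place of $u_R$. In Steps 1 and 2 we prove
\begin{equation}\label{exact}
D\le-c\big(\tau_0(|v|^2+e^2)+w|v_\perp|^2\big),
\end{equation}
with constants independent of $\eps_0$ once it is small.

\step{1} Let $\|v\|\le\frac52\tau_0/w$ and $\dot h=\sigma_{u_-}(\tau)$, with $\tau\ge0$. Taylor expansion gives
\begin{equation}\label{taylor}
\F_\lambda(u_L+v;u_L)=\tfrac12v^T\nabla^2\eta(u_L)(\nabla f(u_L)-\lambda)v+T_3(v)+O\big(|v|^4+|\lambda-\lambda_L||v|^3\big),
\end{equation}
where $T_3$ is a cubic form. Along the integral curve of $r_1$ we have $d\F_{\lambda_L}=(\lambda_1-\lambda_L)\,d\eta(\cdot|u_L)$. Hence $T_3(r_1)=\frac13$.

Consider $D_0=\F_{\dot h}(u_+;u_R^0)-\F_{\dot h}(u_-;u_L)$ as a smooth function of $(v,e,\tau_0)$ near $0$. It vanishes to second order on $\{v=0,\ e=0\}$. By \eqref{lax}, at $\tau_0=0$ it equals $e^3(-\frac1{12}+O(|v|+|e|))$. So for some quadratic form $Q$,
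\[
D_0=-\frac{e^3}{12}+\tau_0Q(v,e)+O\Big((|v|+|e|+\tau_0)\big(\tau_0(|v|^2+e^2)+|e|^3\big)\Big).
\]
For $v=\zeta r_1$ we have, to first order, $u_+-u_R^0=(\zeta-e)r_1$, $\dot h=\lambda_L+\zeta-\tau/2$ and $\lambda_1(u_R^0)=\lambda_L-\tau_0$. By \eqref{taylor}, applied at $u_L$ and at $u_R^0$, the cubic part of $D_0$ is then
\[
\tfrac12(\zeta-e)^2\big(\tfrac\tau2-\tau_0-\zeta\big)+\tfrac13(\zeta-e)^3-\tfrac12\zeta^2\big(\tfrac\tau2-\zeta\big)-\tfrac13\zeta^3=-A,
\]
where
\[
A=\frac{\tau_0}2\Big(\zeta-\frac e2\Big)^2+e^2\Big(\frac{\tau_0}8+\frac e{12}\Big).
\]
Since $e\ge-\tau_0$, we have $A\ge c\,(\tau_0(\zeta^2+e^2)+|e|^3)$. The terms of $Q$ which contain $v_\perp$ are handled by Young's inequality. So there is $\tau_*>0$ such that, for $\tau\le\tau_*$ and small $\eps_0$,
\[
D_0\le-0.99A+C\tau_0|v_\perp|^2 .
\]

By \eqref{taylor} again,
\[
\F_{\dot h}(u_-;u_L)\ge\F_{\lambda_1(u_-)}(u_-;u_L)\ge c|v_\perp|^2-0.17|\zeta|^3,
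\]
because the coefficient of $\zeta^3$ is $\frac13-\frac12=-\frac16$. If $|e|\le|\zeta|/10$, then $A\ge0.45\,\tau_0\zeta^2$, while $0.17w|\zeta|^3\le0.425\,\tau_0\zeta^2$. Otherwise $w|\zeta|^3\le10^3\eps_0|e|^3$. In both cases $0.17w|\zeta|^3\le0.95A$. Since $D=D_0-w\F_{\dot h}(u_-;u_L)$ and $\tau_0\le\eps_0w$, we obtain \eqref{exact} for $\tau\le\tau_*$. For $\tau\ge\tau_*$, \eqref{lax} gives $D\le Cw-c\tau_*^3$, and \eqref{exact} holds as well.

\step{2} Let $\pi=\nabla\eta(u_R^0)-\nabla\eta(u_L)=-\tau_0r_1^T\nabla^2\eta(u_L)+O(\tau_0^2)$, and set
\[
\tilde\eta=(1+w)\eta(u_-|u_L)-\eta(u_-|u_R^0)=w\,\eta(u_-|u_L)+\pi v-\eta(u_L|u_R^0).
\]
Since $\frac49<\frac12$, we have $\tilde\eta\ge cw|v|^2$ whenever $\|v\|\ge\frac94\tau_0/w$. So in the case $u_+=u_-$, lowering $\dot h$ from $\lambda_1$ to $V$ only decreases $D$. This proves \eqref{exact} for all admissible triples with $\|v\|\le\frac52\tau_0/w$.

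Let $\|v\|\ge\frac52\tau_0/w$. Then $\dot h-\lambda_L\le C|v|-C_*\|v\|/10$. By \eqref{lax},
\[
D\le-w\F_{\lambda_L}(u_-;u_L)-\pi\big(f(u_-)-f(u_L)-\lambda_Lv\big)+\F_{\lambda_L}(u_L;u_R^0)+(\dot h-\lambda_L)\tilde\eta-c\tau^3 .
\]
The first term is at most $-cw|v_\perp|^2+Cw|v|^3$. The leading part of $\pi$ is a left eigenvector for $\lambda_L$. So the next two terms are $O(\tau_0|v|^2+\tau_0^2|v|+\tau_0^3)=O(w|v|^3)$. For large $C_*$ we get
\[
D\le-cw|v_\perp|^2-w|v|^3-c\tau^3 .
\]
This implies \eqref{exact}, because $w|v|\ge c\tau_0$ and $\tau_0e^2\le C(\tau_0^3+\tau^3)$.

\step{3} By \eqref{base}, replacing $u_R^0$ by $u_R$ costs at most $C\delta(|F|+\delta)$, where $F=f(u_+)-f(u_R^0)-\dot h(u_+-u_R^0)$. The two Rankine--Hugoniot conditions give
\[
F=f(u_-)-f(u_L)-\dot h\,v+(\dot h-\sigma)(u_R^0-u_L).
\]
Hence $|F|\le C\big(|v_\perp|+|v|^2+e^2+\tau_0(|v|+|e|)\big)$. Now \eqref{exact}, the bound $\delta\le\eps_0\tau_0$ and Young's inequality give \eqref{weakdiss}.
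\end{proof}

\section{Proof of main theorem}\label{sec:proof}

The theorem follows from a local estimate.

\begin{proposition}\label{local}
There are $\omega,t_1,C_2>0$, depending only on $f,\eta,K,p$, with the following property. Assume \eqref{small}, and let $s$ be a curve of $\ub$ with $s(0)=0$. Then
\[
\D_{(-\omega,\omega)}(t)\le C_2\,\D_{(-2\omega,2\omega)}(0)\qquad\text{for }0\le t\le t_1 .
\]
\end{proposition}

If $T\le t_1$, we apply the argument below on compact subintervals of $[0,T)$.

\subsection{Proof of Proposition \ref{local} when $\rho(0)\le\omega$}

We use the notation of Section \ref{sec:weak}. We shall choose a large constant $B$, and then $\omega$ small in terms of $B$. The constants $c,C$ depend on neither. By \eqref{spread}, we may assume that $\gamma_\xi\ge B(\varrho+|\xi|)^3$ for visible labels.

\step{1} \emph{The functional.} Let $\Xi_0$ be a nondecreasing step function on $(-2\omega,2\omega)$, with finitely many values, all of them labels. Let $\E>0$ be any number with
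\[
\E\ge\int_{-2\omega}^{2\omega}\big(\eta(u|U^\xi)+\Phi^\xi+B\varrho^{p-1}d^2\big)\Big|_{\xi=\Xi_0(x),\ t=0}\,dx .
\]
By Lemma \ref{Dlemma}(b), \eqref{equiv} and approximation by step functions, it is enough to bound $\D_{(-\omega,\omega)}(t)$ by a constant times $\E$. We may assume $\E\le\omega^9$, since otherwise this is trivial. Define the scale
\begin{equation}\label{nu}
\nu=\max\big\{\varrho(0),\ (\E/B^2)^{1/9}\big\}\le C\omega .
\end{equation}
Thus $\E\le B^2\nu^9$, with equality if $\varrho(t)<\nu$ for some $t$. With a large constant $\kappa$, set
\[
a(\xi)=\exp\Big(-\int_0^\xi\Big(\kappa+\frac{\eps_0}5\,\frac{\nu}{(\nu+|\xi'|)^2}\Big)d\xi'\Big)\simeq1,\qquad P^\xi=B(\varrho^{p-1}+\nu^3)\,d^2 .
\]
To each label we attach a density and a flux:
\[
\mathsf e^\xi=a(\xi)\,\eta(u|U^\xi)+\Phi^\xi+P^\xi,\qquad\mathsf j^\xi=a(\xi)\,q(u;U^\xi)+\Psi^\xi+\lambda_1(U^\xi)P^\xi .
\]
They satisfy $|\mathsf j^\xi|\le C\mathsf e^\xi$.

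\step{2} \emph{The fronts.} We extend $\Xi_0$ to a step function $\Xi(x,t)$ on the trapezoid. A \emph{front} is a jump of $\Xi$, located at $x=h(t)$, between two labels $\xi_1<\xi_2$. For a front we write
\[
\Delta=\xi_2-\xi_1,\qquad m=\varrho+\max_i|\xi_i|,\qquad 1+w=\frac{a(\xi_1)}{a(\xi_2)},\qquad U_i=U^{\xi_i}(h,t),\qquad P_i=P^{\xi_i}.
\]
The definition of $a$ gives
\begin{equation}\label{w}
\kappa\Delta+\frac{c\,\nu\Delta}{(m+\nu)^2}\le w\le\min\Big\{\eps_0,\ \frac{C\Delta}m\Big\}.
\end{equation}
Define $\tau_0$ by $z(S_{U_1}(\tau_0))=z(U_2)$. Let $\sigma=\sigma_{U_1}(\tau_0)$ and $\delta=|U_2-S_{U_1}(\tau_0)|$. By \eqref{dxi}, $\tau_0\simeq\Delta$ and $\delta\le C\omega\Delta$. So we can fix $\kappa$ such that Proposition \ref{weak} applies with $u_L=U_1$ and $u_R=U_2$.

Move each front by Lemma \ref{filippov}, with the velocity of Proposition \ref{weak}. When fronts meet, delete the labels between them and continue with one front. When a front meets $b_\pm$, delete it together with its outer label. Labels are never created, so there are finitely many such events. Set
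\[
E(t)=\int_{b_-(t)}^{b_+(t)}\mathsf e^{\Xi(x,t)}(x,t)\,dx .
\]
By \eqref{equiv}, our goal is $E(t)\le C\E$.

\step{3} \emph{The contribution of one front.} A front contributes the jump $[\mathsf j-\dot h\,\mathsf e]$, right value minus left value, to the growth rate of $E$. Write it as $\mathcal J_\eta+\mathcal J_\Phi+\mathcal J_P$, according to the three terms of $\mathsf e$. Put
\[
X(\xi)=h-\gamma(\xi,t),\qquad G=\int_{\xi_1}^{\xi_2}(\xi-\xi_1)(\xi_2-\xi)\,\gamma_\xi\,d\xi,\qquad\mathcal X=\int_{\xi_1}^{\xi_2}(M^\xi X)^2d\xi .
\]
Integrals without limits in this step and the next are over $[\xi_1,\xi_2]$. Proposition \ref{weak} gives
\begin{equation}\label{Jeta}
\mathcal J_\eta\le-c\Delta|\dot h-\sigma|^2+C\delta^2/w .
\end{equation}

We have $\lambda_1(U_2)+c\Delta\le\sigma\le\lambda_1(U_1)-c\Delta$ and $|P_2-P_1|^2\le CB\omega\Delta^2(P_1+P_2)$. Hence
\begin{equation}\label{JP}
\begin{aligned}
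\mathcal J_P&\le-c\Delta(P_1+P_2)+|\dot h-\sigma||P_2-P_1|\\
&\le-\tfrac c2\Delta(P_1+P_2)+CB\omega\Delta|\dot h-\sigma|^2 .
\end{aligned}
\end{equation}

By Fubini's theorem and \eqref{dxi},
\[
\mathcal J_\Phi=\int\!\!\int_{\gamma(\xi,t)}^h\ell\,(\nabla f(U^\xi)-\dot h)\,\partial_\xi U^\xi\,dx\,d\xi=\int X\,(\dot h-\hat\lambda)\,d\mu+O(\mathcal X),
\]
where $\hat\lambda=\lambda_*+C_1X$. By \eqref{convex}, $\partial_\xi\hat\lambda\le-c$. Let $\hat\sigma$ be the $\mu$-average of $\hat\lambda$ over $[\xi_1,\xi_2]$. Since $X$ is nonincreasing,
\begin{align*}
\int X(\hat\lambda-\hat\sigma)\,d\mu&=\frac1{2\mu([\xi_1,\xi_2])}\iint(X(\xi)-X(\xi'))(\hat\lambda(\xi)-\hat\lambda(\xi'))\,d\mu\,d\mu'\\
&\ge\frac c\Delta\iint|\gamma(\xi)-\gamma(\xi')||\xi-\xi'|\,d\xi\,d\xi'=cG .
\end{align*}
To compare $\hat\sigma$ with $\sigma$, use \eqref{dxi} again:
\[
\int(\hat\lambda-\sigma)\,d\mu=-\ell\big(f(U_2)-f(U_1)-\sigma(U_2-U_1)\big)+O\Big(\int M^\xi|X|\Big).
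\]
By the Rankine--Hugoniot condition, we may replace $U_1$ here by $S_{U_1}(\tau_0)$. The covector $\ell$ annihilates $\nabla f-\lambda_1$ at $W(0,t)$, and the states involved lie within $C(m+\min|X|)$ of $W(0,t)$. So the first term is $O(\delta(m+\min|X|))$. As $\delta\le\Delta$, we get
\[
\Delta|\hat\sigma-\sigma|\le Cm\delta+C\int M^\xi|X| .
\]
Since $\int M^\xi|X|\le(\Delta\mathcal X)^{1/2}$, it follows that
\begin{equation}\label{JPhi}
\mathcal J_\Phi\le-cG+C|\dot h-\sigma|(\Delta\mathcal X)^{1/2}+Cm^2\delta^2/\Delta+C\mathcal X .
\end{equation}
By \eqref{w}, $m^2/\Delta\le C/w$. Adding \eqref{Jeta}, \eqref{JP} and \eqref{JPhi}, we obtain
\begin{equation}\label{front}
[\mathsf j-\dot h\,\mathsf e]\le-c\big(G+\Delta(P_1+P_2)\big)+C\delta^2/w+C\mathcal X .
\end{equation}

\step{4} \emph{The defect.} Let $\Delta'$ be the measure of the visible part of $[\xi_1,\xi_2]$, and set
\[
N=d(\xi_1,t)+d(\xi_2,t)+\Delta' .
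\]
Call the front \emph{matched} if $N<\varrho/10$ and $[\xi_1,\xi_2]$ contains the midpoint of the hidden interval. Put $\delta_0=\varrho^2N$ for a matched front, and $\delta_0=\Delta N^2$ otherwise. We claim that
\begin{equation}\label{defect}
\delta\le C\delta_0+C\int M^\xi|X|,\qquad\text{and hence}\qquad\delta^2/w\le C\delta_0^2/w+C\mathcal X .
\end{equation}
Let $\zeta=z(U_1)-z(U_2)\simeq\Delta$. By \eqref{Zrel} and \eqref{dxi},
\[
\delta\le C\big|J(\xi_2)-J(\xi_1)-\zeta^3k(U_1,\zeta)\big|+C\int M^\xi|X| .
\]
We bound the first term in three cases.
\begin{itemize}
\item If $N\ge\varrho/10$, then $\Delta\le\varrho+\Delta'\le11N$. The term is at most $C(\varrho^2\Delta+\Delta^3)\le C\Delta N^2$.
\item If $N<\varrho/10$ and the front is not matched, then $\Delta\le N$ and $J$ is constant on $[\xi_1,\xi_2]$. The term is at most $C\Delta^3\le C\Delta N^2$.
\item If the front is matched, then $J(\xi_2)-J(\xi_1)=\bar\zeta^3k(\ub_-,\bar\zeta)$ and $|\xi_1-\xi_-|+|\xi_2-\xi_+|=N$. So $|U_1-\ub_-|+|U_2-\ub_+|\le C(N+|h-s|)$. The term is at most $C\varrho^2(N+|h-s|)$, and $\varrho|h-s|\le C\int|X|$.
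\end{itemize}
This proves \eqref{defect}.

Call a front \emph{inner} if $\gamma(\xi,t)\in[b_-,b_+]$ for all $\xi\in[\xi_1,\xi_2]$, and \emph{outer} otherwise. An outer front contains a label with $|\gamma|\ge\omega$. Since $\Delta\le C\omega$, \eqref{spread} gives $\gamma_\xi\ge c$ on a subinterval of length $c\Delta$. So $G\ge c\Delta^3$. The front contains a visible label, so $N\le3\Delta$ and $\delta_0\le C\Delta^3$. Therefore $\delta_0^2/w\le C\omega^2G$. For outer fronts this term is absorbed in \eqref{front}.

\step{5} \emph{The good terms.} Let $\mathcal B(t)$ be the set of visible labels with $\varrho+|\xi|<\nu$ and $\gamma_\xi<B\nu^3$. We claim that
\begin{equation}\label{good}
cB(m+\nu)^3\Delta N^2\le G+\Delta(P_1+P_2)+CB\nu^5\,|\mathcal B(t)\cap[\xi_1,\xi_2]| .
\end{equation}
From the visible part of $[\xi_1,\xi_2]$, remove the points within $\Delta'/8$ of $0$, $\xi_1$ or $\xi_2$. A set of measure at least $\Delta'/2$ remains. On it,
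\[
(\xi-\xi_1)(\xi_2-\xi)\ge\Delta\Delta'/16,\qquad m\le2\varrho+9|\xi|,
\]
so that $\gamma_\xi\ge cBm^3$. If $m<\nu$, then also $\gamma_\xi\ge B\nu^3$ outside $\mathcal B(t)$, and $(\xi-\xi_1)(\xi_2-\xi)\le\nu^2$. This proves \eqref{good} with $\Delta'$ in place of $N$. If $\Delta'\ge\varrho$, then $N\le2\Delta'$ and we are done. If $\Delta'<\varrho$ and $d(\xi_i,t)>0$, then $m\le4\varrho$, so $P_i\ge cB(m+\nu)^3d(\xi_i,t)^2$. This proves \eqref{good}.

Each label is visible during an initial interval of time. For a.e.\ label, \eqref{spread} and \eqref{riccati} give $\partial_t\gamma_\xi\le-c+C\gamma_\xi$ on that interval. Since $\gamma_\xi\ge0$ and $B\nu^3$ is small, the label spends a time at most $CB\nu^3$ in $\mathcal B$. The set $\mathcal B(t)$ is empty unless $\varrho(t)<\nu$, and then $B^2\nu^9=\E$. Hence
\begin{equation}\label{bad}
B\nu^5\int_0^{t_1}|\mathcal B(t)|\,dt\le C\E .
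\end{equation}

\step{6} \emph{The energy inequality.} Since $|\partial_td|\le\dot\varrho$ and $d\le\varrho$, \eqref{growth} gives
\[
\partial_tP^\xi+\partial_x(\lambda_1(U^\xi)P^\xi)\le CP^\xi+CB\omega\,\varrho d+2B\nu^3d\,\dot\varrho\,\mathbf 1_{\varrho<\nu}.
\]
The second term on the right is absorbed by \eqref{Phi2}. For the third, split the $x$-integral at $|x-s|=B\nu^4$ and use \eqref{Phi1}. When $\varrho<\nu$, this gives
\begin{equation}\label{depth}
B\nu^4\int d(\Xi,t)\,dx\le B^2\nu^9+C\int\Phi^\Xi dx=\E+C\int\Phi^\Xi dx .
\end{equation}
It also shows that $E(0)\le C\E$ if $\varrho(0)<\nu$. If $\varrho(0)=\nu$, that bound holds because $\nu^3\le\varrho(0)^{p-1}$.

Next we sum $\mathcal X$ over the fronts. Let $\xi$ belong to a front, and let $x\in(b_-,b_+)$ lie between $h$ and $\gamma(\xi,t)$. Then $\xi$ lies between $\bar\xi(x,t)$ and $\Xi(x,t)$. So \eqref{Phi1} and Fubini's theorem give
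\begin{equation}\label{X2}
\sum_{\rm fronts}\int_{\xi_1}^{\xi_2}\big(X^2-\operatorname{dist}(\gamma,[b_-,b_+])^2\big)d\xi\le CE,
\end{equation}
and the integrand is nonnegative. By \eqref{Phi1}, the subtracted terms add up to at most $C\Phi^\Xi(b_-)+C\Phi^\Xi(b_+)$. Labels with $M^\xi\ne1$ have $|\gamma|\le\omega$, so they do not contribute to those terms. Hence
\[
\sum_{\rm fronts}\mathcal X\le CM^2E+C\Phi^\Xi(b_-)+C\Phi^\Xi(b_+).
\]
Each side of the trapezoid contributes at most $-(r_0-C)\,\mathsf e^\Xi(b_\pm)$ to the growth rate of $E$. For large $r_0$, this absorbs the last two terms.

Now apply Lemma \ref{balance} on the region occupied by each label, from time $0$ until time $t$ or until the label is deleted. By \eqref{residual} and \eqref{Phi1}, $|\mathcal R|^2\le C\Phi^\xi$. Add the balances for $\Phi^\xi$ and $P^\xi$, and use \eqref{front}--\eqref{depth}. With
\[
\mathcal G=\sum_{\rm fronts}(m+\nu)^3\Delta N^2,\qquad Y(t)=\int_0^t\sum_{\text{inner fronts}}\frac{\delta_0^2}w\,dt',
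\]
we obtain
\[
E(t)+cB\int_0^t\mathcal G\,dt'\le C\E+CY(t)+C\int_0^t\Big(M^2+\frac{\dot\varrho}\nu\mathbf 1_{\varrho<\nu}\Big)E\,dt' .
\]
By \eqref{M} and the monotonicity of $\varrho$, the coefficient of $E$ has integral at most $C$. Gronwall's inequality gives
\begin{equation}\label{energy}
E(t)+B\int_0^t\mathcal G\,dt'\le C(\E+Y(t)).
\end{equation}

\step{7} \emph{Control of $Y$.} Suppose that $Y(t)\le\E$. Then on $[0,t]$ the left side of \eqref{energy} is at most $C\E\le CB^2\nu^9$. We claim that on this time interval
\begin{equation}\label{apriori}
N\le C\nu\qquad\text{for every inner front.}
\end{equation}

The visible part of the front contains an interval of length $\Delta'/4$ on which $|\xi|\ge\Delta'/4$. There $|\partial_\xi X|=\gamma_\xi\ge cB\Delta'^3$. By \eqref{X2},
\[
cB^2\Delta'^9\le\int_{\xi_1}^{\xi_2}X^2d\xi\le CB^2\nu^9 .
\]
So $\Delta'\le C\nu$.

Next let $\xi$ be a value of $\Xi(\cdot,t')$, with $t'\le t$, and suppose that $d_*:=d(\xi,t')>\nu$. We have $d(\xi,0)\le\varrho(0)/2<d_*/2$, and \eqref{growth} gives $\partial_t(d^3)\le C\omega$. So $d(\xi,\cdot)\ge d_*/2$ during a time interval before $t'$ of length at least $cd_*^3/\omega\ge Bd_*^3$. At those times $\xi$ is also a value of $\Xi$, since labels are never created. Moreover, $\Xi$ takes a value larger than $\xi_+$. Otherwise \eqref{Phi1} would give $E\ge c\omega^3$, whereas $E\le C\omega^9$.

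At those times, therefore, $[\xi,\xi+d_*/4]$ is covered by fronts whose left label lies in this interval. Such fronts have $N\ge d_*/4$ and $m\ge\varrho\ge d_*$. Hence $\mathcal G\ge cd_*^6$. By \eqref{energy}, $cB^2d_*^9\le CB^2\nu^9$. This proves \eqref{apriori}.

For an inner front which is not matched, \eqref{w} and \eqref{apriori} give
\[
\frac{\delta_0^2}w\le C\Delta N^4\frac{(m+\nu)^2}\nu\le C(m+\nu)^3\Delta N^2 .
\]
A matched inner front contains an interval of length at least $0.9\varrho$ at distance at most $N\le C\nu$ from the label $0$. So $w\ge c\varrho/(\varrho+\nu)$, and
\[
\frac{\delta_0^2}w\le C\varrho^3(\varrho+\nu)N^2\le C(m+\nu)^3\Delta N^2 .
\]
Thus $Y(t)\le C\int_0^t\mathcal G\,dt'\le C\E/B$, with $C$ independent of $B$. Fix $B\ge2C$. Then $Y(t)\le\E$ implies $Y(t)\le\E/2$. Since $Y$ is continuous and $Y(0)=0$, we have $Y\le\E$ on $[0,t_1]$. Now \eqref{energy} gives $E\le C\E$. \qed

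\subsection{Proof of Proposition \ref{local} when $\rho(0)>\omega$}

This case follows the argument of \cite{Krupa}. The number $\omega$ is now fixed, and constants may depend on it. As in Section \ref{sec:weak}, $|\rho(t)-\rho(0)|\le CL$. So $\rho\ge\omega/2$ on $[0,t_1]$, and $\ub$ is uniformly Lipschitz on each side of $s$.

By Lemma \ref{Dlemma}(c), there is $X_0$ with $\mathcal T_{(-2\omega,2\omega)}(X_0)\le C\D_{(-2\omega,2\omega)}(0)$ at time $0$. We may assume $|X_0|\le\omega/2$, since otherwise the claim is trivial. Let $h$ be the curve of Lemma \ref{filippov} with $h(0)=-X_0$, for the velocity of Proposition \ref{strong} with $u_L=\ub_-(t)$. Decrease $t_1$ so that $|h|\le\omega$.

Set $X=s-h$ and $U(x,t)=\ub(x+X(t),t)$. The residual of $U$ on each side of $h$ is $\dot X\partial_xU$. Let
\[
E=\int_{b_-}^h\eta(u|U)\,dx+a\int_h^{b_+}\eta(u|U)\,dx+X^2 ,
\]
with $a$ from Proposition \ref{strong}. Lemma \ref{balance} and that proposition give
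\[
E(t)-E(0)\le\int_0^t\big(-c\dot X^2+C|\dot X|E^{1/2}+CE\big)dt'\le C\int_0^tE\,dt' .
\]
We conclude by Gronwall's inequality and Lemma \ref{Dlemma}(c). \qed

\subsection{Proof of Theorem \ref{main}}

Replace $u$ and $\ub$ by $u(\lambda x,\lambda t)$ and $\ub(\lambda x,\lambda t)$, with $0<\lambda<1$. This replaces $g$ by $\lambda g$ and $L$ by $\lambda^{1/p}L$. It changes $\D$ by factors bounded in terms of $\lambda$. For small $\lambda$ we may therefore assume \eqref{small}.

Let $t_0$ be a good time, and let $t_0\le t\le t_0+t_1$. Cut the line at the points $s(t_0)\pm\omega$, for all curves $s$. These points stay at distance at least $3\omega/4$ from the curves. On the pieces which contain a curve, use Proposition \ref{local}. In the $\omega/4$-neighborhood of the other pieces, $\ub$ is uniformly Lipschitz. There use Lemma \ref{balance} with $U=\ub$, on trapezoids with slopes $\pm r_0$, together with Lemma \ref{Dlemma}(a). The enlarged pieces have bounded overlap. So Lemma \ref{Dlemma}(b) gives, for every $R'$,
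\[
\D_{(-R',R')}(t)\le C\,\D_{(-R'-3\omega,R'+3\omega)}(t_0).
\]
Iterate along good times whose spacing lies between $t_1/2$ and $t_1$, and undo the scaling. This gives \eqref{mainest} with $r=6\omega/t_1$. \qed

\section{Appendix}

\subsection{Proof of Corollary \ref{cor}}

Apply Theorem \ref{main} with exponent $\max\{p,2\}$. We may assume $\eps>0$, since the argument works for any positive upper bound on the initial distance. There is a nondecreasing $\Theta$ for which the integral in \eqref{dist} over $(-R,R)$ is at most $C\eps^2$. Let $\varsigma=|\Theta-\bar\Theta|$. Then $|u-\ub|\le|u-\Sigma\circ\Theta|+\varsigma$, so it remains to estimate $\varsigma$. By \eqref{cost}, for every $\delta>0$,
\begin{equation}\label{osc}
\varsigma(x)\le\frac{\Phi(x,\Theta(x))}\delta+O_\delta(x),\qquad O_\delta(x):=\bar\Theta(x+\delta)-\bar\Theta(x-\delta).
\end{equation}
Since $\int_{-R}^RO_\delta\,dx\le C\delta$ for $\delta\le1$, the choice $\delta=\eps$ gives \eqref{L1}.

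For \eqref{L2}, let $m=\rho(t)+\eps^{2/(2p+1)}$ and $\delta_1=\eps m^{-1/2}$. Then $\delta_1\le m^p$. Let $\mathcal N$ be the $2\delta_1$-neighborhood of the curves at time $t$. By \eqref{cusp}, $O_\delta\le C(\rho+\delta^{1/p}+\delta)$ everywhere. Outside $\mathcal N$ we also have $O_\delta\le C\delta\,\delta_1^{1/p-1}$ for $\delta\le\delta_1$. So for all $\delta>0$,
\[
O_\delta\le Cm\,\delta/\delta_1+Cm\mathbf 1_{\mathcal N}.
\]
Optimizing \eqref{osc} in $\delta$ gives $\varsigma^2\le C(m/\delta_1)\Phi+Cm^2\mathbf 1_{\mathcal N}$. Therefore
\[
\int_{-R}^R\varsigma^2dx\le Cm\eps^2/\delta_1+Cm^2\delta_1\le Cm^{3/2}\eps,
\]
which proves \eqref{L2}. Estimate \eqref{rigid2} follows from Lemma \ref{Dlemma}(c) with $p=2$. \qed

\subsection{Proof of Proposition \ref{sharp}}

(a) and (b). Consider the isentropic Euler system of a polytropic gas, with $g=0$, and let $p>1$. Let $\mathsf R(z)$, $0\le z\le z_0$, be an integral curve of $r_1$, parameterized so that $\lambda_1(\mathsf R(z))=z$. For $0\le t<1$, let $\ub=\mathsf R(\bar z)$ be the simple wave in which the level $z$ is located at
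\[
x=-z(1-t)-z^p .
\]
Extend it by constants on both sides. In the wave,
\[
-\partial_x\bar z=(1-t+pz^{p-1})^{-1}\le|x|^{1/p-1}.
\]
So $\ub\in\mathcal P(p,L)$ for some $L$, with $s=0$ and $\rho=0$.

Let $\delta$ be small and $\tau=\delta^{p-1}$. Define $u$ for $t<1-\tau$ as follows. Keep the levels $z\ge\delta$ where they are. Place each level $z\le\delta$ at $x=-z(1-\tau-t)$. Fill the gap with the constant $\mathsf R(\delta)$. At $t=0$ the two solutions differ by $O(\delta^p)$ on an interval of length $O(\delta)$. Hence
\[
\eps^2\le C\delta^{2p+1}.
\]

The lower levels focus at $(0,1-\tau)$. Continue $u$ with the solution of the Riemann problem $(\mathsf R(\delta),\mathsf R(0))$. It consists of a 1-shock of speed $\delta/2+O(\delta^2)$, a constant state $u_m$, and a weak 2-wave whose speed is close to $\lambda_2(\mathsf R(0))>0$. These waves lie in $x\ge0$. The rest of the compression wave stays in $x\le-\delta^p$ until $t=1$. So $u$ is a piecewise-smooth entropic $BV$ solution on $[0,1)$.

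For this system the shock and rarefaction curves separate at exactly third order. Indeed, let $\mathsf v$ be the specific volume and $\mathsf p(\mathsf v)$ the pressure. The changes of velocity along the two curves are $(-[\mathsf p][\mathsf v])^{1/2}$ and $|\int(-\mathsf p')^{1/2}d\mathsf v|$. Their difference is comparable to $|[\mathsf v]|^3$, because $\mathsf p''\ne0$. So $u_m$ is at distance at least $c\delta^3$ from the curve $\mathsf R$, which contains all values of $\Sigma$.

At $t=1-\tau/2$, the state $u_m$ occupies an interval of length at least $c\tau$. Hence, for every $\Theta$,
\[
\int_{-1}^1|u-\Sigma\circ\Theta|^2dx\ge c\,\delta^{p+5}\ge c\,\delta^{4-p}\eps^2 .
\]
Letting $\delta\to0$ proves (a). At the same time $|u-\ub|\ge c\delta$ between $x=0$ and the shock, on an interval of length at least $c\delta\tau$. So
\[
\|u-\ub\|_{L^2(-1,1)}\ge c\,\delta^{(p+2)/2}\ge c\,\eps^{\frac{p+2}{2p+1}},
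\]
which proves (b).

(c) For the Burgers equation and small $\rho$, let $\ub^0=\rho$ for $x<0$ and $\ub^0=-\rho+\min\{(x-2)_+,1\}$ for $x>0$. For $t\le1$, the solution consists of a stationary shock of strength $2\rho$ and a separate Lipschitz rarefaction. Let
\[
u^0=\ub^0+\rho^2\mathbf 1_{(-\rho/2,0)},\qquad\text{so that}\quad\eps^2=\rho^5/2 .
\]
The left edge of the perturbation moves with speed $\rho$, and the shock absorbs the whole perturbation before $t=1$. By conservation of mass, $u(\cdot,1)$ is $\ub(\cdot,1)$ with the shock moved to $x=\rho^2/4$. Hence
\[
\|(u-\ub)(\cdot,1)\|_{L^2}^2=\rho^4\simeq\rho^{3/2}\eps .
\]
A rigid translation also moves the rarefaction. So for every $X$,
\[
\int_{-5}^5|u(x,1)-\ub(x+X,1)|^2dx\ge c\min\big\{1,\ \rho^2|X+\rho^2/4|+X^2\big\}\ge c\rho^4\simeq\eps^2/\rho .
\]
This proves (c). \qed

\end{document}
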